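\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\FSm}{\mathsf{FS_m}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}[2]{(#1\ #2)}

\begin{document}

\title{A dichotomy for friends-and-strangers graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

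\begin{abstract}
We determine the friendship graphs $Y$ for which the components of the multiplicity friends-and-strangers graph $\FSm(X,Y)$ can be recognized efficiently. If $Y$ has no induced path on four vertices, then a polynomial-time algorithm decides, for every $X$, whether two arrangements lie in the same component, and it computes the size of that component. This solves a problem of Bil\`o, Leucci and Martinelli that was open even for complete bipartite $Y$. For every other $Y$ the question is $\PSPACE$-complete, and for fixed $Y$ the same condition separates polynomial from superpolynomial diameter. We also prove that deciding whether a friends-and-strangers graph is connected is $\PSPACE$-complete. Finally, we answer a question of Akella and Li by constructing components of exponential diameter in which $X$ is a tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

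\noindent
Friends-and-strangers graphs, defined by Defant and Kravitz \cite{DK}, are the state spaces of a large family of swapping puzzles. We work with the version with multiplicities, due to Milojevi\'c \cite{M}.

\begin{definition}
Let $X$ be a simple graph on $n$ vertices, called \emph{positions}. Let $Y$ be a simple graph whose vertices, called \emph{labels}, have positive multiplicities $c_y$ with sum $n$. An \emph{arrangement} is a map $\sigma:V(X)\to V(Y)$ that takes each value $y$ exactly $c_y$ times. If $uv\in E(X)$ and $\sigma(u)\sigma(v)\in E(Y)$, then passing from $\sigma$ to $\sigma\circ\tr uv$ is a \emph{friendly swap}. The graph $\FSm(X,Y)$ has the arrangements as vertices and the friendly swaps as edges. When all multiplicities are $1$, it is the \emph{friends-and-strangers graph} $\FS(X,Y)$.
\end{definition}

\noindent
Thus every position carries a labeled token, and two neighboring tokens may trade places if their labels are friends, that is, adjacent in $Y$. The two basic questions are \emph{reachability}, which asks whether two given arrangements lie in the same component, and \emph{connectivity}, which asks whether there is only one component.

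The model for an answer is Wilson's theorem \cite{W}, which describes the components of $\FS(X,\Star_n)$ and thereby settles the 15-puzzle on any graph. Kornhauser, Miller and Spirakis \cite{KMS} allowed the center of the star to have any multiplicity, and Goraly and Hassin \cite{GH} allowed repeated leaves. Defant and Kravitz \cite{DK} treated paths and cycles, Milojevi\'c \cite{M} studied all three families with multiplicities, and Zhu \cite{Z} characterized connectivity when $Y$ is complete multipartite. Connectivity has also been studied for random graphs and under minimum degree conditions \cite{ADK,M,BDGM,K,Maw}.

In the other direction, Yang and Zhang \cite{YZ} proved that reachability is $\PSPACE$-complete in general. Alaniz et al.\ \cite{Al}, motivated by chemical reactions on surfaces, and Bil\`o, Leucci and Martinelli \cite{BLM} showed that it is already hard when $Y$ is the four-vertex path $\Path_4$, and that it is easy when $Y$ has at most three vertices. Graphs with no induced $\Path_4$ are called \emph{cographs}. They include stars, complete multipartite graphs and threshold graphs. The complexity of reachability for cographs is posed as an open problem in \cite{BLM}, where complete bipartite graphs are suggested as a first step. Our main result, proved in Sections~\ref{sec:bipartite} and~\ref{sec:cographs}, solves this problem in full.

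\begin{theorem}\label{thm:main}
There is an algorithm which, given a graph $X$ on $n$ vertices, a cograph $Y$ and arrangements $\sigma,\tau\in V(\FSm(X,Y))$, decides in time polynomial in $n$ whether $\sigma$ and $\tau$ lie in the same component. It also computes the size of the component of $\sigma$, and hence decides whether $\FSm(X,Y)$ is connected.
\end{theorem}

\noindent
The degree of the polynomial does not depend on $Y$, so the theorem applies to the ordinary graphs $\FS(X,Y)$. For fixed $Y$ we obtain a complete classification.

\begin{theorem}\label{thm:dichotomy}
Let $Y$ be a fixed graph with $m$ vertices.
\begin{enumerate}[(i)]
\item If $Y$ is a cograph, then reachability in $\FSm(X,Y)$ is decidable in polynomial time, and all components have diameter $n^{O(m)}$.
\item Otherwise, reachability in $\FSm(X,Y)$ is $\PSPACE$-complete, and components can have diameter $\exp(n^{\Omega(1)})$.
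\end{enumerate}
\end{theorem}

\noindent
The $\PSPACE$-completeness in (ii) is the result of \cite{Al,BLM}. It does not imply that connectivity is hard, since connectivity is a statement about all arrangements, including those that encode no computation. In Section~\ref{sec:hardness} we give a different construction, in which such arrangements can be controlled, and deduce the following.

\begin{theorem}\label{thm:connectivity}
Deciding whether $\FS(X,Y)$ is connected, given $X$ and $Y$, is $\PSPACE$-complete.
\end{theorem}

\noindent
Consequently, unless $\mathsf{NP}=\PSPACE$, neither the connected nor the disconnected friends-and-strangers graphs can be characterized by efficiently checkable certificates. In particular, no list of obstructions such as cut vertices, bridges, parity and isolated arrangements can be complete.

The algorithms for stars come with polynomial bounds on the number of swaps \cite{KMS}, and one might expect the same for all cographs. Section~\ref{sec:spider} shows that this is false.

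\begin{theorem}\label{thm:spider}
For every $h\ge0$ there are a tree $X$ with three leaves and a threshold graph $Y$, both on $n=9h+4$ vertices, such that $\FS(X,Y)$ has a component of diameter at least $2^h$.
\end{theorem}

\noindent
So the algorithm of Theorem~\ref{thm:main} has to recognize equivalent arrangements without joining them by a path. Components of exponential diameter were first found by Jeong \cite{J}. Akella and Li \cite{AL} asked whether the diameter is polynomial when one of the graphs is a tree, and Theorem~\ref{thm:spider} answers this negatively. We end with some open questions in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tokens of two colors}
Suppose that every vertex of a graph carries a red or a blue token. The resulting coloring of the vertices is the \emph{pattern}. A \emph{color swap} exchanges two adjacent tokens of different colors.

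\begin{lemma}\label{lem:patterns}
On a connected graph with $q$ vertices, any pattern with the correct number of red vertices can be reached by at most $q^2$ color swaps. These can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a leaf $v$ of a spanning tree. If $v$ has the wrong color, move the nearest token of the right color to $v$ along the tree. Then delete $v$ and continue.
\end{proof}

\noindent
We use the following facts about the case of a single blue token.

\begin{theorem}[\cite{W}, \cite{KMS}]\label{thm:wilson}
Let $Z$ be a graph on $q$ vertices. The components of $\FS(Z,\Star_q)$ have diameter $O(q^3)$. Suppose that $Z$ is biconnected, is not a cycle, and has $q\ge8$. Then closed walks of the token labeled by the center of the star realize every even permutation of the other tokens. If in addition $Z$ is not bipartite, then $\FS(Z,\Star_q)$ is connected.
\end{theorem}

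\subsection{Cographs}
Every cograph with at least two vertices is disconnected or has a disconnected complement \cite{Sei}. Hence any set $W$ of at least two vertices of a cograph has an easily computed partition into nonempty sets $R$ and $B$ with either no edges or all possible edges between them.

\subsection{Permutation groups}
Permutation groups are given by generators. Orders, orbits on tuples of bounded length, pointwise stabilizers and commutator subgroups can be computed in polynomial time, and any generating set of a group of degree $n$ can be reduced to at most $n^2$ elements \cite{Ser}. We make this reduction whenever we construct a group.

Let $\Gamma$ be the class of finite groups all of whose nonabelian composition factors are isomorphic to subgroups of $\Sym(6)$. This class is closed under subgroups, quotients and extensions. The next result is Luks's algorithm \cite{L1}, in the form allowed by \cite{BCP}; see \cite{L2}.

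\begin{theorem}[\cite{L1}, \cite{BCP}, \cite{L2}]\label{thm:luks}
Given $L\le\Sym(V)$ with $L\in\Gamma$ and two functions $s,t$ on $V$, one can in polynomial time find $g\in L$ with $t\circ g=s$ or show that there is none. One can also compute the stabilizer of $s$ in $L$.
\end{theorem}

\noindent
Our groups will fail to lie in $\Gamma$ only because of subgroups of the following kind.

\begin{definition}
A \emph{bag} is a permutation group $S\cong\Alt(k)$, with $k\ge7$, whose nontrivial orbits all have size $k$.
\end{definition}

\noindent
The action of a bag on each nontrivial orbit is equivalent to the natural one. Its support therefore splits into $k$ \emph{fibers}, each consisting of the points with a given stabilizer. Every fiber meets every nontrivial orbit once, and $S$ acts on the fibers as $\Alt(k)$.

If a normal subgroup $N$ of $G$ is a direct product of bags and $G/N\in\Gamma$, then $N$ is the smallest normal subgroup with quotient in $\Gamma$. In particular, it is characteristic. We also use Scott's lemma \cite{Sc}: a subgroup of a direct product of nonabelian simple groups that projects onto every factor is a direct product of diagonal subgroups, taken over the parts of a partition of the factors.

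\section{Complete bipartite friendship graphs}\label{sec:bipartite}

\noindent
In this section $Z$ is a connected graph on $q$ vertices carrying $q$ distinct tokens, of which $a$ are red and $b$ are blue, and only color swaps are allowed. In other words, we study $\FS(Z,K_{a,b})$. Fix a component $C$.

The color-preserving permutations of the tokens act freely on arrangements by composition on the left, and they commute with swaps. Let $H$ be the stabilizer of $C$. By Lemma~\ref{lem:patterns} every pattern occurs in $C$, and the arrangements of $C$ with a given pattern form one $H$-orbit. The \emph{contact graph} $Z^*$ has the tokens as vertices, and two tokens of the same color are adjacent in it if they occupy adjacent positions in some arrangement of $C$. Clearly $H\le\Aut(Z^*)$.

\begin{proposition}\label{prop:bipartite}
Given an arrangement in $C$, the following hold.
\begin{enumerate}[(a)]
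\item The group $H$ and the graph $Z^*$ can be computed in polynomial time.
\item One can compute in polynomial time a family of bags in $H$ with disjoint supports, whose product $N_H$ is normal in $H$ and satisfies $H/N_H\in\Gamma$. Each bag has at most one nontrivial orbit of each color, and these orbits are cliques of $Z^*$.
\item The diameter of $C$ is $O(q^{10})$.
\end{enumerate}
\end{proposition}

\noindent
The results of \cite{KMS} describe the action of $H$ on the tokens of one color. We need its joint action on both colors.

\subsection{Generators}
Suppose that, in some arrangement of $C$, a vertex and three of its neighbors carry red tokens $r,r'$ and blue tokens $s,s'$. Listing the central vertex first, we have the \emph{tour}
\[(r';r,s,s')\to(s';r,s,r')\to(r;s',s,r')\to(s;s',r,r')\to(r';s',r,s)\to(s';r',r,s)\to(r;r',s',s).\]
It visits all six patterns on these four vertices and uses each of the three edges twice. It shows that $\tr r{r'}\tr s{s'}\in H$, and we call this a \emph{claw element}. The set of claw elements is closed under conjugation by $H$.

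An element $h\in H$ is a \emph{rotation} if some $\alpha\in C$ can be taken to $h\alpha$ by swaps along the edges of one cycle of $Z$. A \emph{view} of $C$ is the restriction of an arrangement in $C$ to at most four positions.

That claws and cycles generate all motions on a graph is a familiar principle for graph braid groups; compare \cite{FSa}. The point of the next lemma is to obtain it efficiently, although there are exponentially many patterns.

\begin{lemma}\label{lem:generators}
The group $H$ is generated by claw elements and rotations. Both $H$ and the set of views of $C$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We induct on $q$, and we may assume that both colors occur. Choose $y$ so that $Z_1=Z-y$ is connected, and let $x_0$ be a neighbor of $y$. Choose $\beta\in C$ in which $y$ is red and $x_0$ is blue, and let $\beta'=\beta\circ\tr y{x_0}$. Let $C_1$ and $C_2$ consist of the arrangements obtained from $\beta$ and $\beta'$, respectively, by swaps inside $Z_1$. These are components for the graph $Z_1$, and their groups $H_1,H_2$ are subgroups of $H$. Let $H_0\le H$ be generated by the following elements.
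\begin{enumerate}[(i)]
\item The elements of $H_1$ and $H_2$.
\item The claw elements that arise in arrangements of $C_1$, including those whose claw contains $y$.
\item One rotation for each neighbor $x\ne x_0$ of $y$. To obtain it, fix a path from $x_0$ to $x$ in $Z_1$. Starting from $\beta$, swap across $yx_0$, make $x$ red by swaps in the path, swap across $xy$, and restore the pattern of $\beta$ by swaps in the path.
\end{enumerate}
We claim that $H_0=H$.

The set $D=H_0C_1\cup H_0C_2$ contains exactly one $H_0$-orbit of arrangements with each pattern. Call a swap between two patterns \emph{good} if it maps one of the corresponding orbits onto the other. Swaps inside $Z_1$ are good, and so is the swap from $\beta$ to $\beta'$. We use the following observation, proved by following the sequence inwards from both of its ends.
\begin{quote}
$(*)$ If a sequence of swaps takes $\alpha\in D$ into $H_0\alpha$, and all of its steps but one are known to be good, then the remaining step is good.
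\end{quote}
By (iii) and $(*)$, for each neighbor $x$ of $y$ at least one swap across $xy$ is good.

Fix such an $x$. The swaps across $xy$ are indexed by the patterns on $Z_1-x$ with $a-1$ red vertices. Let $Z_2$ be obtained from $Z_1-x$ by joining all pairs of neighbors of $x$. Since $Z_1$ is connected, $Z_2$ is connected or empty. By Lemma~\ref{lem:patterns}, to show that all swaps across $xy$ are good it suffices to show that goodness passes between indices $p,p'$ that differ by a color swap across an edge $uv$ of $Z_2$.

If $uv\in E(Z)$, apply $(*)$ to the four swaps across $xy,uv,xy,uv$, which return to the starting arrangement. Otherwise $y,u,v$ are neighbors of $x$. Take $\alpha\in D$ with $y$ red, $x$ blue and pattern $p$ elsewhere. The vertices $x,y,u,v$ carry two tokens of each color. Since $\alpha\in H_0C_1$, their claw element lies in $H_0$ by (ii). The tour crosses $xy$ once with index $p$ and once with index $p'$, and its other steps lie in $Z_1$. So $(*)$ applies again.

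Thus all swaps are good. Hence $D=C$, and $H_0=H$ because the action is free. The first assertion follows by induction.

Since $C=HC_1\cup HC_2$, the views of $C$ are the $H$-images of the views of $C_1$ and $C_2$, where the token on $y$ is known. The elements in (ii) can be read off from the views of $C_1$. So the group and views for $Z$ can be computed in polynomial time from those for $Z_1$.

Finally, order $V(Z)$ so that every initial segment induces a connected graph. For each segment and each number of red tokens, compute the group and views of one reference arrangement. This is enough, because any other arrangement can be brought to the reference pattern by Lemma~\ref{lem:patterns}, and then differs from the reference arrangement by a renaming of tokens. There are $O(q^2)$ subproblems.
\end{proof}

\noindent
The edges of $Z^*$ are visible in the views, so this proves Proposition~\ref{prop:bipartite}(a).

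\subsection{Structure of the group}
Define the \emph{classes} of tokens as the equivalence classes generated by $r\sim r'$ and $s\sim s'$ for all claw elements $\tr r{r'}\tr s{s'}$.

\begin{lemma}\label{lem:classes}
If $a,b\ge2$ and $Z$ is not a cycle, then $H$ preserves every class.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generators} and symmetry, it suffices to show that if a cycle $O$ carries both colors in an arrangement of $C$, then its red tokens lie in one class. We may assume that there are at least two of them, and we let $r,r'$ be consecutive ones. Swaps along $O$ can put the red tokens in any positions consistent with their cyclic order. Indeed, every pattern can be reached, and sending one red token past all the blue ones shifts the order by one place.

Suppose that some blue token is off $O$. Move a nearest such token, without disturbing $O$, to a vertex $z\notin O$ that has a neighbor $x\in O$. Put $r$, $r'$ and a blue token on $x$ and its two neighbors in $O$. Then $r\sim r'$.

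Otherwise $O$ carries at least two blue tokens. If $O$ does not span $Z$, then some $z\notin O$ has a neighbor $x\in O$, and $z$ carries a red token $t$. Putting two blue tokens and either $r$ or $r'$ on $x$ and its neighbors in $O$ gives $r\sim t\sim r'$. If $O$ spans $Z$, then it has a chord $xz$. Put $r,r'$ on the predecessor of $x$ and on $x$, and put blue tokens on the successor of $x$ and on $z$. Again $r\sim r'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bipartite}(b) and (c)]
If one color is absent, there is nothing to prove. Otherwise, fix $\sigma\in C$ and let the \emph{cost} of $h\in H$ be the distance from $\sigma$ to $h\sigma$. Cost is subadditive. Every arrangement of $C$ is within distance $q^2$ of $H\sigma$, so the elements of cost at most $2q^2+1$ generate $H$. We call them \emph{short}. For (c) it suffices to bound all costs by $O(q^{10})$.

\medskip\noindent
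\textbf{Case 1:} $Z$ is a cycle. Then $H$ preserves the cyclic order of each color, so it is abelian of order at most $ab$. No bags are needed, and all costs are $O(q^4)$.

\medskip\noindent
\textbf{Case 2:} One color, say blue, has a single token. Part (c) is contained in Theorem~\ref{thm:wilson}. The \emph{root} of a block $Q$ of $Z$ is its vertex nearest to the blue token in $\sigma$. Let $Q^\circ$ be the set of tokens on the other vertices of $Q$. These sets partition the red tokens.

Retracing a step undoes it, so $H$ is generated by the walks in which the blue token goes to the root of a block, follows a closed walk in that block, and returns. Hence $H$ is a direct product of groups $H_Q\le\Sym(Q^\circ)$. If $Q$ is a cycle or has at most seven vertices, then $H_Q\in\Gamma$. Otherwise $H_Q\ge\Alt(Q^\circ)$ by Theorem~\ref{thm:wilson}, and we take $\Alt(Q^\circ)$ as a bag. It is $2$-transitive on $Q^\circ$, which contains an edge of $Z^*$, so $Q^\circ$ is a clique.

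\medskip\noindent
\textbf{Case 3:} $a,b\ge2$ and $Z$ is not a cycle. Let $M$ be the normal subgroup generated by the claw elements. On the tokens of one color, $M$ induces the product of the symmetric groups of the classes of that color. By Lemma~\ref{lem:classes}, so does $H$. The tour shows that every class with at least two tokens contains an edge of $Z^*$, so all classes are cliques.

Call a class \emph{large} if it has at least seven tokens. Let $H^\circ$ be the pointwise stabilizer of all other classes, and put $N_H=[H^\circ,H^\circ]$. Then $H/H^\circ$ and $H/N_H$ lie in $\Gamma$. It follows that, on the tokens of one color, $H^\circ$ induces a group containing the product of the alternating groups of the large classes, and $N_H$ induces exactly this product. By Scott's lemma $N_H$ is a direct product of diagonal subgroups, none of which involves two classes of the same color. These are the required bags. Each is the pointwise stabilizer in $N_H$ of the complement of one or two classes, so they can be computed. This proves (b).

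Every claw element is conjugate in $H$ to one of cost at most $2q^2+6$. There are at most $q^4$ claw elements, so the conjugating element can be taken to be a product of at most $q^4$ short elements. Thus claw elements have cost $O(q^6)$. They are involutions and are closed under conjugation, so a shortest word in them has no repeated letter. Hence all elements of $M$ have cost $O(q^{10})$.

Every coset of $M$ in $H$ contains an element $h$ that fixes all red tokens. In a product of symmetric groups every element is conjugate to its inverse. So $h$ is conjugate to $h^{-1}$ by an element of $M$, and $h^2\in M$. Thus $H/M$ is an elementary abelian $2$-group of rank at most $\log_2 q!\le q^2$. Every element of $H$ is therefore a product of at most $q^2$ short elements and one element of $M$, which proves (c).
\end{proof}

\section{Cographs}\label{sec:cographs}

\subsection{General proof strategy}
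We split the set of labels repeatedly into two parts. At each split we eliminate the swaps between the parts. Their effect is recorded by changing the graph of positions and by allowing a group of permutations as extra moves.

\begin{definition}
Fix $Y$ and its multiplicities. A \emph{puzzle} $\PP$ on an $n$-element set $V$ consists of
\begin{itemize}
\item a partition of $V(Y)$ into \emph{cells} $W$, and a partition of $V$ into corresponding \emph{regions} $V_W$;
\item a graph $Z$ on $V$, each of whose edges lies inside a region;
\item a group $G\le\Aut(Z)$ that preserves every region.
\end{itemize}
The arrangements of $\PP$ are the arrangements $\sigma:V\to V(Y)$ with $\sigma(V_W)\subseteq W$ for all $W$. A \emph{move} is either a friendly swap across an edge of $Z$ or the passage from $\sigma$ to $\sigma\circ g$ for some $g\in G$. We write $[\sigma]_\PP$ for the set of arrangements that can be reached from $\sigma$.

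The puzzle is \emph{tame} if it comes with a family of bags in $G$, with disjoint supports, such that
\begin{enumerate}[label=(T\arabic*)]
\item the nontrivial orbits of each bag are cliques of $Z$ and lie in distinct regions;
\item the product $N$ of the bags is normal in $G$, and $G/N\in\Gamma$.
\end{enumerate}
\end{definition}

\noindent
Since $G\le\Aut(Z)$ and $g\tr uv=\tr{g(u)}{g(v)}g$, every sequence of moves can be rewritten as a sequence of swaps followed by one element of $G$. We call this its \emph{normal form}.

Each split requires us to match two colorings of $V$ by an element of $G$. For arbitrary groups this problem is at least as hard as graph isomorphism. Tameness makes it easy, and the main work is to show that tameness survives each split.

\subsection{Matching colorings}

\begin{lemma}\label{lem:matching}
The conclusion of Theorem~\ref{thm:luks} holds for the group $G$ of a tame puzzle.
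\end{lemma}
\begin{proof}
The group $G$ permutes the bags by conjugation, since they are the simple factors of $N$. Hence it maps fibers to fibers. Number the $k$ fibers of each bag from $1$ to $k$. Let $L$ be the subgroup of elements of $G$ that preserve the numbers of the first $k-2$ fibers of every bag. As $\Alt(k)$ is sharply $(k-2)$-transitive, each coset of $N$ contains exactly one element of $L$, and this element is easily found. Thus $G=LN$ and $L\cong G/N\in\Gamma$, and generators of $G$ give generators of $L$.

The \emph{value} of a function on a fiber is the tuple of its values, listed in a fixed order of the regions. Order these tuples lexicographically. Call a function \emph{sorted} if the following holds on every bag. If the $k$ values are distinct, then the first $k-2$ fibers carry the $k-2$ smallest values in increasing order. Otherwise the last two fibers carry the smallest repeated value, and the other values are in nondecreasing order. Every $N$-orbit of functions contains exactly one sorted function, and $L$ maps sorted functions to sorted functions.

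Using $N$, we may assume that $s$ and $t$ are sorted. If $t\circ\ell\nu=s$ with $\ell\in L$ and $\nu\in N$, then $t\circ\ell$ is a sorted function in the $N$-orbit of $s$. So $t\circ\ell=s$, and Theorem~\ref{thm:luks} for $L$ solves the problem. Taking $t=s$ shows that the stabilizer of $s$ in $G$ is generated by its stabilizers in $L$ and in $N$. The latter consists of the even permutations of the fibers of each bag that preserve their values.
\end{proof}

\subsection{Splitting a cell}

\begin{proposition}\label{prop:split}
Let $Y$ be a cograph, let $\PP$ be a tame puzzle with a cell $W$ of size at least two, and let $\sigma,\tau$ be arrangements of $\PP$. In polynomial time one can either establish that $\tau\notin[\sigma]_\PP$, or construct a tame puzzle $\PP'$ with one more cell and an arrangement $\tau'$ with the following properties.
\begin{enumerate}[(a)]
\item Both $\sigma$ and $\tau'$ are arrangements of $\PP'$, and $\tau'$ is obtained from $\tau$ by $O(n^2)$ moves of $\PP$.
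\item The set $[\sigma]_{\PP'}$ consists of the arrangements of $\PP'$ that lie in $[\sigma]_\PP$. Every move of $\PP'$ can be carried out by $O(n^{10})$ moves of $\PP$.
\item The ratio $|[\sigma]_\PP|/|[\sigma]_{\PP'}|$ is computed.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $W=R\sqcup B$, with no edges or all edges of $Y$ between $R$ and $B$. Color the labels in $R$ red, those in $B$ blue, and all others gray. Each arrangement $\alpha$ then has a pattern $\chi_\alpha$ on $V$, and we put $\chi=\chi_\sigma$. In $\PP'$ the cell $W$ is replaced by $R$ and $B$, with regions $\sigma^{-1}(R)$ and $\sigma^{-1}(B)$. So the arrangements of $\PP'$ are the arrangements of $\PP$ with pattern $\chi$. It remains to define the graph $Z'$, the group $G'$ and the bags.

\medskip\noindent
\textbf{Case 1:} There are no edges between $R$ and $B$. Swaps do not change the pattern. Use Lemma~\ref{lem:matching} to find $g\in G$ with $\chi_\tau\circ g=\chi$. If there is none, then $\tau\notin[\sigma]_\PP$. Otherwise let $\tau'=\tau\circ g$, let $G'$ be the stabilizer of $\chi$ in $G$, and let $Z'$ be $Z$ without its red--blue edges. Property (b) follows from the normal form. The patterns in $[\sigma]_\PP$ form the $G$-orbit of $\chi$ and occur equally often, so the ratio is $[G:G']$.

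Keep the bags that have no nontrivial orbit in $V_W$. For any other bag, color each fiber by the color of its point in $V_W$. Replace the bag by the alternating groups on its red fibers and on its blue fibers, discarding a group if it has fewer than seven fibers. Then (T1) holds, and the product $N'$ of the new bags is normal in $G'$. The group $(G'\cap N)/N'$ lies in $\Gamma$, and $G'/(G'\cap N)$ embeds in $G/N$. This gives (T2).

\medskip\noindent
\textbf{Case 2:} All edges between $R$ and $B$ are present. Now every color swap in $V_W$ is friendly. For $v\in V_W$, let $f_\alpha(v)$ be the number of red positions of $\alpha$ in the component of $Z$ containing $v$. Put $f_\alpha(v)=-1$ elsewhere. Swaps do not change $f_\alpha$, and $f_{\alpha\circ g}=f_\alpha\circ g$ for $g\in G$. Use Lemma~\ref{lem:matching} to find $g\in G$ with $f_\tau\circ g=f_\sigma$. If there is none, then $\tau\notin[\sigma]_\PP$. Otherwise Lemma~\ref{lem:patterns} takes $\tau\circ g$ to an arrangement $\tau'$ with pattern $\chi$. Let $G_1$ be the stabilizer of $f_\sigma$ in $G$.

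\smallskip\noindent
\emph{The new graph.} Apply Section~\ref{sec:bipartite} to each component $K$ of $Z|_{V_W}$, starting from the pattern $\chi$ and naming each token by its initial position. We obtain a set $C_K$ of permutations of $K$, a group $H_K$ and a contact graph $K^*$. Put $C=\prod_KC_K$ and $H=\prod_KH_K$, acting trivially outside $V_W$. Thus color swaps take an arrangement $\alpha$ with pattern $\chi$ precisely to the arrangements $\alpha\circ\pi$ with $\pi\in C$, and $H=\{\pi\in C:\chi\circ\pi=\chi\}$.

Let $Z'$ be the union of the graphs $K^*$ on $V_W$, and let it agree with $Z$ elsewhere. Equivalently, $uv\in E(Z')$ if and only if $\chi(u)=\chi(v)$ and $\pi^{-1}(u)\pi^{-1}(v)\in E(Z)$ for some $\pi\in C$.

\smallskip\noindent
\emph{The new group.} Let
\[G'=\{\pi g:\ \pi\in C,\ g\in G,\ \chi\circ\pi g=\chi\},\]
and call such an element $\pi g$ a \emph{lift} of $g$. If $g$ has a lift, then $g\in G_1$. Conversely, every $g\in G_1$ has a lift, which can be found by Lemma~\ref{lem:patterns}. If $\hat g$ is one lift of $g$, then the set of all its lifts is $H\hat g$.

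For a lift $\hat g=\pi g$ and any $\pi'\in C$, we have
\begin{equation}\label{eq:lift}
\hat g\pi'g^{-1}=\pi\,(g\pi'g^{-1})\in C.
\end{equation}
Indeed, the automorphism $g$ turns a sequence of color swaps starting at $\chi$ into one starting at $\chi\circ g^{-1}=\chi\circ\pi$. By \eqref{eq:lift}, a product of lifts is a lift of the product. Hence $G'$ is a group, $H$ is normal in it, and $g\mapsto H\hat g$ is a surjective homomorphism $G_1\to G'/H$. In particular, $G'$ is generated by $H$ and lifts of generators of $G_1$. Also, if $\pi'$ witnesses that $uv\in E(Z')$, then $\hat g\pi'g^{-1}$ witnesses that $\hat g(u)\hat g(v)\in E(Z')$. So $G'\le\Aut(Z')$.

\smallskip\noindent
\emph{Properties (b) and (c).} By Proposition~\ref{prop:bipartite}(c), every $\pi\in C$ is realized by $O(n^{10})$ color swaps. This shows how to carry out the elements of $G'$. To carry out a friendly swap across $uv\in E(Z')$, perform a witness $\pi$, swap the two labels, which are now adjacent in $Z$, and undo $\pi$. The last step is possible because the swap does not change the pattern.

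Conversely, consider a sequence of moves of $\PP$, in normal form, from $\sigma$ to an arrangement with pattern $\chi$. After each swap, the current arrangement has the form $\alpha\circ\pi$ with $\alpha\in[\sigma]_{\PP'}$ and $\pi\in C$. Indeed, a color swap only changes $\pi$. For any other swap, say across $xy$, we have
\[\alpha\circ\pi\circ\tr xy=\alpha\circ\tr{\pi(x)}{\pi(y)}\circ\pi,\]
and the swap across $\pi(x)\pi(y)$ is a move of $\PP'$. The final arrangement $\alpha\circ\pi g$ has pattern $\chi$, so $\pi g\in G'$. This proves (b).

If $a_K$ is the number of red positions of $\sigma$ in $K$, then the number of patterns in $[\sigma]_\PP$ is $[G:G_1]\prod_K\binom{|K|}{a_K}$. They occur equally often, since any two are related by color swaps and elements of $G$, whose availability depends only on the pattern. So this number is the ratio in (c).

\smallskip\noindent
\emph{Tameness.} Let $U$ be the union of the components $K$ that contain both colors. The nontrivial orbits of the old bags are cliques, so $f_\sigma$ is constant on them and $N\le G_1$. For $s\in N$, let $s^\circ$ agree with $s$ outside $U$ and fix $U$ pointwise. We claim that $s^\circ$ is a lift of $s$. It preserves $\chi$, and it suffices to consider $s$ in a single bag $S$. If the support of $S$ misses $U$, then $s^\circ=s$. Otherwise $S$ has a unique nontrivial orbit $O$ in $U$, and it is enough to show that every permutation of $O$ belongs to $C$.

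If the clique $O$ contains both colors, then any red and blue tokens on it can be exchanged at any time, and these exchanges generate all permutations of its tokens. Otherwise, move a nearest token of the other color, without disturbing $O$, to a vertex $z\notin O$ that has a neighbor in $O$. By (T1), the group $S\le\Aut(Z)$ fixes $z$. Since it is transitive on $O$, the set $O\cup\{z\}$ is a clique containing both colors. Permute $O$ as desired, leaving the token on $z$ in place, and then reverse the initial swaps. This proves the claim.

As the new bags we take the bags of the groups $H_K$ from Proposition~\ref{prop:bipartite}(b), which are supported in $U$, together with those groups $S^\circ=\{s^\circ:s\in S\}$ that are nontrivial. They satisfy (T1), since $Z'$ agrees with $Z$ outside $U$. Let $N_H$ and $N^\circ$ be the products of the bags of these two kinds.

The group $N_H$ is characteristic in $H$, so it is normal in $G'$. A lift of $g\in G_1$ preserves $U$ and agrees with $g$ outside $U$, so it normalizes $N^\circ$. By the claim, $G'/HN^\circ$ is a quotient of $G_1/N\in\Gamma$. Finally, $HN^\circ/N_HN^\circ\cong H/N_H\in\Gamma$. This proves (T2).
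\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:dichotomy}(i)]
Let $m=|V(Y)|\le n$. Start with the puzzle that has one cell, the graph $Z=X$ and the trivial group. Apply Proposition~\ref{prop:split} repeatedly, replacing $\tau$ by $\tau'$ each time. Every puzzle has a description of size bounded by a fixed polynomial in $n$, so the total time is polynomial.

If some step rejects, then $\sigma$ and $\tau$ lie in different components. Otherwise, after $m-1$ steps all cells are singletons. The last puzzle has only one arrangement, so $\sigma$ and $\tau$ lie in the same component. Running the algorithm with $\tau=\sigma$ and multiplying the ratios gives the size of this component. The graph is connected exactly when this size is $n!/\prod_yc_y!$.

Finally, (a) and (b) turn an accepting run into a path from $\tau$ to $\sigma$ of length at most $\sum_{i=0}^{m-2}O(n^2)\cdot O(n^{10})^i=n^{O(m)}$.
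\end{proof}

\begin{remark}
The algorithm also decides reachability in the double multiplicity model of \cite{M}, in which a position can hold several tokens. Replace each position by a clique of the appropriate size, and start with $G$ equal to the product of the symmetric groups of these cliques. This puzzle is tame.
\end{remark}

\section{Hardness}\label{sec:hardness}

\noindent
For a Boolean formula $\Phi$, let $\mathcal G(\Phi)$ be the subgraph of the hypercube induced by its solutions. We reduce from the following results of Gopalan, Kolaitis, Maneva and Papadimitriou, in which the empty graph counts as connected.

\begin{theorem}[\cite{GKMP}]\label{thm:gkmp}
For $3$-CNF formulas $\Phi$, it is $\PSPACE$-complete to decide whether two given solutions lie in the same component of $\mathcal G(\Phi)$. It is also $\PSPACE$-complete to decide whether $\mathcal G(\Phi)$ is connected. There are $3$-CNF formulas on $k$ variables for which $\mathcal G(\Phi)$ has a component of diameter $2^{\Omega(\sqrt k)}$.
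\end{theorem}

\noindent
Reachability and connectivity in friends-and-strangers graphs lie in $\PSPACE$ by Savitch's theorem, so only hardness needs proof.

\subsection{Simulating a formula}
Let $\Phi$ be a $3$-CNF formula. We may assume that no clause contains a variable together with its negation, and, by repeating literals, that every clause has exactly three occurrences of literals. Borrowing the names from \cite{Al}, we use tokens of four types, with the friendships
\[\text{lock}\ \text{---}\ \text{key}\ \text{---}\ \text{robot}\ \text{---}\ \text{wire}.\]
We construct a graph $X_0$ and a set of distinct tokens. Let $Y_0$ be the graph on the tokens in which two tokens are adjacent if their types are friends. Every token also receives a \emph{list} of positions. The lists do not restrict the swaps and serve only for the analysis.

\begin{itemize}
\item A variable with $d$ occurrences has a path with vertices $0,\dots,2d+1$, in which edge $j$ joins $j-1$ and $j$. It has one robot, whose list is the whole path. Each odd edge has a wire, whose list consists of the two ends of that edge. The even edges are assigned to the occurrences of the variable, with the negative occurrences first. The \emph{gate} $p$ of the occurrence on edge $j$ is the vertex $j$ if the occurrence is negative, and $j-1$ if it is positive. The other end of the edge is called $p'$.
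\item A clause has a tree with center $o$ and three legs $o,x,y$, one for each of its occurrences. It has two robots, whose list is the whole tree, and two wires, whose list consists of $o$ and its three neighbors in the tree.
\item For each occurrence we add the edge $px$, joining its gate to its leg. The occurrence has a lock with list $\{p,x\}$ and a key with list $\{p,p',o,x,y\}$.
\end{itemize}
The numbers of tokens and positions agree. An arrangement is \emph{legal} if it respects all lists and, for every occurrence,
\begin{enumerate}[label=(L\arabic*)]
\item one of its lock and key lies on $\{p,p'\}$, and the other lies on $\{o,x,y\}$;
\item if its key lies on $o$, then $x$ carries a robot.
\end{enumerate}

In a legal arrangement, every edge of a variable path has exactly one of its own tokens on its ends. If the robot of the path is on $v$, then the token of edge $j$ is on $j-1$ when $j\le v$, and on $j$ otherwise. An occurrence is \emph{true} if the token of its edge is on the gate. Let $\kappa$ be the odd edge that follows the negative occurrences and precedes the positive ones. The variable has \emph{value} $1$ if $v\ge\kappa$, and $0$ otherwise. The literal of a true occurrence is satisfied by these values, and the converse holds when the robot is at an end of its path.

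In a clause, the vertex $y$ of a leg can carry only a robot or the key of that leg. So a lock on $x$ forces a robot on $y$, and by (L2) a key on $o$ forces both robots onto its leg.

\begin{lemma}\label{lem:legal}
A friendly swap takes a legal arrangement to a legal arrangement. If an arrangement respects the lists but is not legal, then some friendly swap leads to a violation of the lists.
\end{lemma}
\begin{proof}
Consider a legal arrangement. On a variable path, the tokens of consecutive edges are not friends. So a swap there exchanges the robot with the wire or key of the edge it crosses, and this preserves legality. An edge $px$ always has the lock of its occurrence at one end. The only key that can be at the other end belongs to the same occurrence, so this swap also preserves legality.

In a clause tree, a lock is never adjacent to a key. Its own key is excluded by (L1), and another key on $o$ would require three robots. So every swap there involves a robot. Across $xy$, the other token is the key of that leg, since a wire on $x$ and a robot on $y$ would force that key onto $o$, contrary to (L2). Across $ox$, the other token is a wire or the key of that leg, and a key that moves to $o$ leaves a robot on $x$. In all cases the result is legal.

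Now suppose that the lists are respected. If (L1) fails, then either the lock is on $p$ and the key is on $p'$, or the lock is on $x$ and the key is on $o$ or $y$. Swapping them violates the list of the lock. If (L1) holds and (L2) fails, then $x$ carries a wire and $y$ carries a robot. Swapping them violates the list of the wire.
\end{proof}

\noindent
Given a solution of $\Phi$ and a choice of one satisfied occurrence in each clause, call a legal arrangement \emph{standard} if the robot of each variable is at the end of its path that gives the correct value, and the locks on gates are exactly those of the chosen occurrences. Standard arrangements exist, and these conditions determine the type of the token on every position.

\begin{lemma}\label{lem:simulation}
The values in a legal arrangement form a solution of $\Phi$, and a swap changes at most one of them. From a legal arrangement one can reach a standard arrangement for any solution in the same component of $\mathcal G(\Phi)$ and any choice of satisfied occurrences.
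\end{lemma}
\begin{proof}
A clause has two robots, so at most two of its locks lie on its tree. The third lies on a gate, so its occurrence is true. This gives the first assertion.

The robot of a variable can walk away from edge $\kappa$ to an end of its path, since the occurrences it crosses are not true and hence carry keys. Do this for all variables.

Next, consider a clause and a chosen satisfied occurrence. If its lock is on $x$, then its key is on the gate, and we swap them. Suppose that another occurrence of the clause has its lock on the gate. At most one leg of the tree now contains a lock. After deleting that leg, if there is one, we have a connected graph that carries at least one robot and otherwise only keys and wires. By Lemma~\ref{lem:patterns} we can put a robot on the vertex $y$ of this other occurrence, with no robot on its vertex $x$. By (L2) its key is then on $x$, and we swap it with the lock. In this way we reach a standard arrangement for the current solution and any choice of occurrences.

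Finally, if two solutions differ in one variable, then every clause has an occurrence that is satisfied by both. Choose these occurrences. The path of that variable then carries no lock, so its robot can walk to the other end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
Recording only the types of the tokens maps $\FS(X_0,Y_0)$ onto $\FSm(X_0,\Path_4)$, and every path in the latter graph lifts. By Lemmas~\ref{lem:legal} and~\ref{lem:simulation}, the images of standard arrangements for two solutions lie in the same component exactly when the solutions do. Their distance is at least the distance in $\mathcal G(\Phi)$. The size of $X_0$ is polynomial in the number of variables, so Theorem~\ref{thm:gkmp} gives both assertions for $\Path_4$. If $Y$ contains an induced $\Path_4$, put each of its other labels on a new isolated position.
\end{proof}

\subsection{From lists to connectivity}
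We now surround a friends-and-strangers graph with a frame, designed so that any violation of the lists releases a token that can rearrange everything.

\begin{proposition}\label{prop:frame}
Let $X_0,Y_0$ be graphs on $k\ge1$ vertices, and let $L(y)\subseteq V(X_0)$ be a list for each $y\in V(Y_0)$. One can construct in polynomial time graphs $X,Y$ such that $\FS(X,Y)$ is connected if and only if every component of $\FS(X_0,Y_0)$ contains an arrangement that violates the lists.
\end{proposition}
\begin{proof}
Write $[i]=\{1,\dots,i\}$. Let $Q=[8k+8]$ and $I=\{k+3,\dots,2k+3\}$, and fix a bijection $\iota:V(X_0)\to I\setminus\{k+3\}$. Define the sets of \emph{special} positions and tokens
\[M=V(X_0)\cup\{u_i:i\in I\}\cup\{x^*\},\qquad T=V(Y_0)\cup\{w_i:i\in I\}\cup\{y^*\},\]
each of size $2k+2$. For $x\in V(X_0)$, $y\in V(Y_0)$ and $i\in I$, define the following subsets of $Q$:
\[P(x)=\{1,2,\iota(x)\},\qquad A(y)=\{1,2\}\cup\iota(L(y)),\qquad P(u_i)=A(w_i)=[i],\qquad P(x^*)=A(y^*)=\varnothing.\]

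The graph $X$ has vertex set $M\sqcup Q$. Its edges are those of $X_0$, all pairs in $Q$, the pairs joining $x^*$ to the rest of $M$, and the pairs joining each $x\in M$ to $P(x)$. The graph $Y$ has vertex set $T\sqcup Q$, and we call the tokens in $Q$ the \emph{crowd}. Its edges are those of $Y_0$ and the pairs joining each $y\in T$ to $Q\setminus A(y)$.

The crowd tokens larger than $2k+3$ are friends with all special tokens, and we call them \emph{sociable}. There are more than $|M|$ of them, so one always lies on the clique $Q$. Call an arrangement \emph{open} if $y^*$ lies on $Q$.

\smallskip
We first show that all open arrangements lie in one component. In an open arrangement, the tokens on $Q$ induce a connected subgraph of $Y$, so they can be permuted arbitrarily. We can then replace the token on any $x\in M\setminus\{x^*\}$ by a sociable token, ending in an open arrangement and leaving the rest of $M$ unchanged. If $x$ carries a special token, put a sociable token on position $1$ and swap. If $x$ carries a crowd token, put $y^*$ on $1$ and a sociable token on $2$, and swap $x$ first with $1$ and then with $2$.

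Do this for every such $x$. If $x^*$ carries a special token, swap that token onto a neighboring position and replace it too. Now all special tokens are on $Q$. Put those other than $y^*$ on prescribed positions larger than $2k+3$. The remaining tokens are $y^*$ and the crowd, which span a star in $Y$. The remaining positions induce a biconnected graph that contains a triangle and has at least eight vertices. By Theorem~\ref{thm:wilson}, all arrangements of this form lie in one component.

\smallskip
Suppose that some component of $\FS(X_0,Y_0)$ never violates the lists. Extend its arrangements by putting $y^*$ on $x^*$, each $w_i$ on $u_i$, and each crowd token $j$ on position $j$. Then $P(x)\subseteq A(y)$ whenever a special token $y$ lies on $x$. So the only friendly swaps are those of $\FS(X_0,Y_0)$. We obtain a component of $\FS(X,Y)$ with no open arrangement, and $\FS(X,Y)$ is disconnected.

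\smallskip
Conversely, suppose that $\FS(X,Y)$ is disconnected. Then some component contains no open arrangement. Throughout this component, $y^*$ lies on $x^*$. Indeed, from any other special position it could enter $Q$ at position $1$, after exchanging the token there with a sociable one if that token is special. It follows that no crowd token lies on $M$, since $y^*$ could swap with it and leave $x^*$.

Thus every arrangement $\sigma$ in the component puts $T$ on $M$ and the crowd on $Q$, and it admits no friendly swap between $M$ and $Q$. This means that
\[\sigma(P(x))\subseteq A(\sigma(x))\qquad\text{for all }x\in M.\]
For $i\in I$, the only tokens $y\in T$ with $|A(y)|\ge i$ are the $w_j$ with $j\ge i$. Downward induction on $i$ gives $\sigma(u_i)=w_i$ and $\sigma([i])=[i]$. Hence $\sigma$ maps $V(X_0)$ to $V(Y_0)$ and fixes every $\iota(x)$. So $\iota(x)\in A(\sigma(x))$, which says that $x\in L(\sigma(x))$. Every swap of $\FS(X_0,Y_0)$ is also a swap of $\FS(X,Y)$, so the component of $\sigma|_{V(X_0)}$ never violates the lists.
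\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
Given a $3$-CNF formula $\varphi(z)$, take a second copy $z'$ of its variables and a new variable $e$, and let
\[\Phi=\varphi(z)\wedge\varphi(z')\wedge\bigwedge_i\big((\neg e\vee z_i\vee\neg z_i')\wedge(\neg e\vee\neg z_i\vee z_i')\big).\]
The solutions with $e=0$ are the pairs of solutions of $\varphi$, and $e$ can be changed to $1$ exactly when $z=z'$. So $\mathcal G(\varphi)$ is connected if and only if every component of $\mathcal G(\Phi)$ contains a solution with $e=1$.

Construct $X_0$, $Y_0$ and the lists for $\Phi$. Then remove from the list of the robot of $e$ the positions that give $e$ the value $1$. By Lemma~\ref{lem:legal}, a component of $\FS(X_0,Y_0)$ never violates these lists if and only if it consists of legal arrangements with $e=0$. By Lemma~\ref{lem:simulation}, such a component exists if and only if $e=0$ throughout some component of $\mathcal G(\Phi)$. Proposition~\ref{prop:frame} therefore gives graphs $X,Y$ such that $\FS(X,Y)$ is connected exactly when $\mathcal G(\varphi)$ is. Theorem~\ref{thm:gkmp} completes the proof.
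\end{proof}

\section{Exponential diameter on a tree}\label{sec:spider}

\noindent
Let $T_\ell$ be the tree with a center and three legs of $\ell$ further vertices each. Let $Y_0=K_4$. Obtain $Y_h$ from $Y_{h-1}$ by adding five isolated vertices, called \emph{obstacles}, and then four vertices adjacent to all other vertices, called \emph{movers}. Then $Y_h$ is a threshold graph, and both $Y_h$ and $T_{3h+1}$ have $9h+4$ vertices.

A swap between the center and leg $j$ has \emph{type} $j$, and other swaps have no type. A \emph{turn} of a sequence of swaps is a pair of consecutive typed swaps with different types. Theorem~\ref{thm:spider} follows from the next statement.

\begin{proposition}
For every $h\ge0$, some component of $\FS(T_{3h+1},Y_h)$ contains arrangements $\sigma_h,\tau_h$ such that every sequence of swaps from $\sigma_h$ to $\tau_h$ has at least $2^h$ turns.
\end{proposition}
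\begin{proof}
For $h=0$, take two arrangements that differ by exchanging the tokens on two leaves. Now let $h\ge1$ and $\ell=3h+1$. The words mover and obstacle refer only to the nine labels added last.

Let $d_j$ be the number of movers on leg $j$. The \emph{deep} tokens of leg $j$ are the last $\ell-3$ non-movers on the path from the center to the end of that leg, and $f_j$ denotes the first of them. It lies on the center exactly when $d_j=4$. The six remaining non-movers are \emph{shallow}, and leg $j$ carries $\max(3-d_j,0)$ of them. Swaps involving a mover do not change the three ordered lists of deep tokens.

We consider arrangements in which all five obstacles are shallow, and we call the sixth shallow token $c$. Putting $c$ on the center of $T_{\ell-3}$ and the three lists on its legs defines the \emph{projection}, a vertex of $\FS(T_{\ell-3},Y_{h-1})$. A friendly swap of two non-movers involves no obstacle. So it exchanges either two consecutive tokens of one list, or $c$ and some $f_j$. It keeps the obstacles shallow and projects to a friendly swap, which is untyped in the first case and has type $j$ in the second.

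Conversely, every friendly swap of the projection can be realized. By Lemma~\ref{lem:patterns}, bring all movers within distance three of the center, with one of them on the center. Consecutive deep tokens are then adjacent. The shallow tokens lie in three stacks of capacity three, and the movers act as empty space. To make $c$ adjacent to $f_j$, we must put it at the bottom of stack $j$. First empty stack $j$, which fills the other two. Move the tokens above $c$ to stack $j$. Then move the top token of the third stack to stack $j$, and move $c$ into its place. Empty stack $j$ into the stack that $c$ has left, and finally move $c$ to stack $j$.

Choose $\sigma_h$ with projection $\sigma_{h-1}$. By the preceding paragraph, its component contains an arrangement $\tau_h$ with projection $\tau_{h-1}$. Any sequence from $\sigma_h$ to $\tau_h$ projects to a sequence with at least $2^{h-1}$ turns. Consider one of these turns, from type $i$ to type $j\ne i$, and let $J$ be the time interval strictly between its two swaps. These intervals are disjoint, so it suffices to find two turns of the original sequence inside $J$. During $J$, the token $c$ swaps only with movers.

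We claim that $d_i\ge3$ at some time in $J$. At the start of $J$, the token $c$ is adjacent to $f_i$. If $d_i\le2$ at that time, then $c$ is the last shallow token on leg $i$, and it remains so for as long as it stays on that leg. At the end of $J$ it is adjacent to $f_j$. If it is on leg $i$ then, we must have $d_j=4$, and $c$ is the first of three shallow tokens on leg $i$. So $c$ leaves leg $i$ during $J$, and $d_i=3$ immediately after it first does so. This proves the claim. By reversing time, we also have $d_j\ge3$, and hence $d_i\le1$, at some time in $J$.

Swaps of types other than $i$ do not change $d_i$. While all typed swaps have type $i$, the number of movers on leg $i$ together with the center is constant, so $d_i$ varies by at most one. Since $d_i$ varies by at least two during $J$, this interval contains two swaps of type $i$ with a swap of another type between them. It therefore contains two turns.
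\end{proof}

\section{Further research directions}\label{sec:further}

\noindent
The graph $Y$ in Theorem~\ref{thm:connectivity} grows with the input, whereas four labels suffice for the hardness of reachability. It would be interesting to have a counterpart of Theorem~\ref{thm:dichotomy} for connectivity.

\begin{question}
For which fixed graphs $Y$ is it $\PSPACE$-complete to decide whether $\FSm(X,Y)$ is connected, given $X$ and the multiplicities? Is $\Path_4$ such a graph?
\end{question}

\noindent
The graphs of positions in Section~\ref{sec:hardness} have many cycles. Theorem~\ref{thm:spider} shows that trees already allow exponentially long solutions, although its examples are covered by Theorem~\ref{thm:main}.

\begin{question}
What is the complexity of reachability in $\FS(X,Y)$ when $X$ is a tree and $Y$ is arbitrary?
\end{question}

\end{document}
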